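\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vt}{\vartheta}

\begin{document}

\title{Minimal time-dependent matrix product ansatz\\ for the rule 54 cellular automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the minimal dimension of a time-dependent matrix product ansatz (tMPA) for every non-constant local observable of the rule 54 reversible cellular automaton. At time $t$ and distance $x$ from the centre of the light cone it equals $\rho\,\kappa(x/t)\,t^2+O(t)$. The profile $\kappa$ is explicit and common to all observables, and $\rho$ is a positive integer given by the rank of a finite matrix. For the density, and for any product of projectors on consecutive sites, the central value is $t^2/8+O(t)$. The derivation rests on a general solution of d'Alembert type, which has two further applications. First, we prove that every local quantum operator other than a multiple of the identity has Schmidt rank of order exactly $t^2$ inside the light cone. Second, we compute the dynamic structure factor at all times in the full two-parameter family of Gibbs states, as anticipated by Klobas, Medenjak, Prosen and Vanicat.
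\end{abstract}

\section{Introduction}

How much information is needed to describe a local observable after a long time is a basic question of many-body dynamics. In one dimension a natural measure is the dimension of a matrix product representation. Its growth was proposed as a way to tell regular from chaotic evolution \cite{PZ}, although integrability alone does not keep it polynomial \cite{Pozsgay}. An explicit representation bounds this dimension from above, but does not tell whether a much smaller one exists.

In this paper we settle the question for rule 54 of Bobenko \emph{et al} \cite{Bobenko}, a reversible automaton whose solitons delay each other when they collide (see \cite{review} for a review). Klobas, Medenjak, Prosen and Vanicat \cite{KMPV} constructed a time-dependent matrix product ansatz (tMPA) of dimension $O(t^2)$ for the density. Alba, Dubail and Medenjak \cite{ADM} obtained the same bound for all one-site quantum operators. Both works reach $r$-site observables by taking products, which costs $O(t^{2r})$. Jacoby and Gopalakrishnan \cite{JG} quote $t^2$ as the general scaling, argue that the underlying counting of collisions applies to all diagonal local operators, and give polynomial bounds on a ring. All of these are upper bounds. To our knowledge, neither the leading coefficient nor a lower bound of order $t^2$ has been obtained for any observable.

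Our main result is the exact leading term of the minimal dimension, for every local observable and every position of the cut. It factorizes into a universal profile and an integer that characterizes the observable. We then prove upper and lower bounds of order $t^2$ for all non-scalar local quantum operators. Finally, we obtain the dynamic structure factor in all two-parameter Gibbs states. Exact expressions were available in the maximum entropy state \cite{KMPV} and, for general Gibbs states, at equal positions \cite{KVGP}. The extension to these states was conjectured in the closing section of \cite{KMPV}.

The main tool is a formula that writes the set of empty sites of any trajectory as the sum of two lattice paths. The idea of removing the interaction by a state-dependent change of coordinates is not new: it is classical for hard rods \cite{BDS} and is used throughout generalized hydrodynamics \cite{DSY}. In rule 54 it corresponds to the conservation of asymptotic soliton spacings \cite{Gop,FGV}. We need a form of it that is exact on every lattice site.

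Section~\ref{sec:model} defines the model and gives its general solution. Section~\ref{sec:tMPA} contains the main theorem. Quantum operators are treated in section~\ref{sec:quantum} and the structure factor in section~\ref{sec:DSF}. Three auxiliary computations are placed in the appendices.

\section{The model}\label{sec:model}

\subsection{Definition of the dynamics}

Let $\Lambda=\{(x,t)\in\ZZ^2:\ x+t\text{ even}\}$. A \emph{trajectory} is a field $s:\Lambda\to\{0,1\}$ obeying
\begin{equation}\label{rule}
s(x,t+1)=s(x,t-1)+\max\{s(x-1,t),s(x+1,t)\}\pmod 2 .
\end{equation}
Trajectories correspond bijectively to initial \emph{configurations} $(s_x)_{x\in\ZZ}$, where $s_x=s(x,0)$ for even $x$ and $s_x=s(x,1)$ for odd $x$. Bond $n$ joins the sites $n$ and $n+1$. A pair $11$ is a right-moving soliton on an even bond and a left-moving one on an odd bond, while a triple $010$ contains one of each. Their numbers are denoted by $N_+$ and $N_-$. Up to time reversal and a shift of the origin, this is the setting of \cite{KMPV}.

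\subsection{Local observables and their bond dimension}

A \emph{local observable} of range $r$ is a complex function $f$ of $r$ consecutive variables $s_x$. It is a linear combination of \emph{cylinders} $[\sigma]$, the indicators of the strings $\sigma$ on these sites. For $z=(x,t)\in\Lambda$, the evolved and translated observable is $f_z(s)=f(s(z+\cdot))$. We view it as a function of the initial configuration.

Let $D_n(f_z)$ be the rank of $f_z$ as a matrix with rows $(s_m)_{m\le n}$ and columns $(s_m)_{m>n}$. Any open-boundary matrix product representation has dimension at least $D_n(f_z)$ at bond $n$. Successive Schmidt decompositions give one, with site-dependent matrices, that attains these values on all bonds at once \cite{Vidal}. Thus $D_n(f_z)$ is the minimal dimension of a tMPA. All implicit constants below may depend on the observable, but not on $x$, $n$ or $t$.

Points of space-time are encoded by monomials,
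\begin{equation}
Z^{(x,t)}=X^xT^t,\qquad U=XT,\qquad V=X^{-1}T,\qquad W=UV=T^2,
\end{equation}
and $[Z^z]$ extracts the coefficient of $Z^z$.

\subsection{General solution of the equation of motion}

\begin{lem}\label{lem:sol}
Let $\alpha,\beta:\ZZ\to\Lambda$ be two paths with steps
\begin{equation}
\alpha_{i+1}-\alpha_i=(-1,1+2a_i),\qquad \beta_{j+1}-\beta_j=(1,1+2b_j),\qquad a_i,b_j\in\{0,1\}.
\end{equation}
The field that vanishes exactly at the points $\Theta(i,j)=\alpha_i+\beta_j$ is a trajectory. Every trajectory has this form, and $\Theta$ is unique up to a shift of the labels $i,j$.
\end{lem}

\begin{proof}
Take a trajectory with $s(x,\tau)=0$, and put $a=s(x-1,\tau+1)$, $b=s(x+1,\tau+1)$. An occupied site makes both its neighbours flip. Hence \eqref{rule} fixes three columns until the next zero in column $x$:
\[
\begin{array}{c|ccc}
(a,b)&x-1\ \ (\text{from }\tau+1)&x\ \ (\text{from }\tau+2)&x+1\ \ (\text{from }\tau+1)\\ \hline
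(0,0)&0&0&0\\
(1,0)&1,0&1,0&0,1\\
(0,1)&0,1&1,0&1,0\\
(1,1)&1,0,1&1,1,0&1,0,1
\end{array}
\]
That zero occurs at time $\tau+2+2a+2b$. In between, each neighbouring column has exactly one zero, at time $\tau+1+2a$ on the left and $\tau+1+2b$ on the right. The four zeros form a parallelogram.

If $s(x,\tau)=s(x,\tau+2)=1$, both neighbours are empty at $\tau+1$ and occupied at $\tau+3$, so $s(x,\tau+4)=0$. Every column therefore has zeros at arbitrarily early and late times, and the zeros of adjacent columns alternate. Choose one zero as $\Theta(0,0)$. Label the others so that $\Theta(i+1,j)$ and $\Theta(i,j+1)$ are the first zeros after $\Theta(i,j)$ in the columns to its left and right. The parallelogram property becomes the wave equation
\[
\Theta(i+1,j+1)-\Theta(i+1,j)-\Theta(i,j+1)+\Theta(i,j)=0,
\]
whose solutions are the sums $\alpha_i+\beta_j$.

Conversely, the time coordinate of $\alpha_i+\beta_j$ increases strictly with $i$ and with $j$. Between $\Theta(i,j)$ and $\Theta(i+1,j+1)$ the three columns are thus those of the table with $(a,b)=(a_i,b_j)$, and the middle one obeys \eqref{rule}.
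\end{proof}

We call the points $\Theta(i,j)$ \emph{vertices} and the $a_i,b_j$ \emph{letters}. The parallelogram with bottom vertex $\Theta(i,j)$ is the \emph{tile} $(i,j)$, of type $(a_i,b_j)$. The tiles cover the plane. An edge from $\Theta(i,j)$ to $\Theta(i,j+1)$ is of kind R and carries the letter $b_j$. An edge from $\Theta(i,j)$ to $\Theta(i+1,j)$ is of kind L and carries $a_i$.

\subsection{From configurations to tilings}\label{sec:read}

The edges between columns $n$ and $n+1$ form a zigzag, and exactly one of them crosses the line $t=1/2$. The four possibilities for this \emph{crossing edge} correspond to the four values of $s_ns_{n+1}$:
\begin{equation}\label{table}
\begin{array}{c|ll}
&n\text{ even}&n\text{ odd}\\ \hline
00&\text{R}:\ (n,0)\to(n+1,1)&\text{L}:\ (n+1,0)\to(n,1)\\
01&\text{R}:\ (n,0)\to(n+1,3)&\text{L}:\ (n+1,-2)\to(n,1)\\
10&\text{R}:\ (n,-2)\to(n+1,1)&\text{L}:\ (n+1,0)\to(n,3)\\
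11&\text{L}:\ (n+1,-1)\to(n,2)&\text{R}:\ (n,-1)\to(n+1,2)
\end{array}
\end{equation}
We assign the same kind to bond $n$, and denote the upper end of the edge by $P_n=\Theta(i_n,j_n)$. By \eqref{table}, at most three consecutive bonds have the same kind.

The crossing edges of bonds $n-1$ and $n$ are sides of one tile, with labels $(i_{n-1}-1,j_n-1)$, and
\begin{equation}\label{labels}
i_{n-1}-i_n=\ind[\text{bond $n$ is R}],\qquad j_{n+1}-j_n=\ind[\text{bond $n$ is L}].
\end{equation}
If the two edges are of different kinds, their letters give the type of this tile. If both are L the type is $(1,0)$, and if both are R it is $(0,1)$. So the tile is read from $s_{n-1},s_n,s_{n+1}$. Moving along the chain tile by tile, we obtain the following property.

\begin{itemize}
\item[(P)] The sites $m\le n+1$ determine the letters $(a_i)_{i\ge i_n}$ and $(b_j)_{j<j_n}$. The sites $m\ge n$ determine $(a_i)_{i<i_n}$ and $(b_j)_{j\ge j_n}$. In each case, the first $\ell$ letters are read from the $O(\ell)$ sites closest to $n$.
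\end{itemize}

\begin{lem}\label{lem:cyl}
For each cylinder $[\sigma]$ of range $r\ge3$ there are a point $y\in\Lambda$ and binary words $u,v$, with $|u|+|v|=r-1$, such that $[\sigma]_z=1$ if and only if, for some $(i,j)$,
\begin{equation}
\Theta(i,j)=z-y,\qquad a_i\cdots a_{i+|u|-1}=u,\qquad b_j\cdots b_{j+|v|-1}=v .
\end{equation}
\end{lem}

\begin{proof}
By translation we may take $z=0$. Specifying $\sigma$ is the same as specifying $r-1$ crossing edges, or the positions and types of the $r-2$ tiles between them. From one tile to the next, either the first label drops by one or the second rises by one. The tiles therefore run from $(i+|u|-1,j)$ to $(i,j+|v|-1)$, and their types spell two words of total length $r-1$. Conversely, $\Theta(i,j)$, $u$ and $v$ determine all these tiles.
\end{proof}

Suppose that $\sigma$ is changed while its first two and last two entries are kept. The letters before and after $u$ and $v$ are read from the outer tiles, so they stay the same. So do the vertices $\Theta(i+|u|,j)$ and $\Theta(i,j+|v|)$, which are ends of the first and the last crossing edge. In particular, for fixed end pairs the words $u,v$ determine $\sigma$.

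\section{Construction and minimal dimension of the ansatz}\label{sec:tMPA}

We now state the main result. Define
\begin{equation}\label{kappa}
\kappa(\zeta)=\begin{cases}
\frac18\,(1-3\zeta^2),&|\zeta|\le\frac13,\\[2pt]
\frac3{16}\,(1-|\zeta|)^2,&\frac13\le|\zeta|\le1,\\[2pt]
0,&|\zeta|\ge1.
\end{cases}
\end{equation}

\begin{thm}\label{thm:main}
Let $f$ be a non-constant local observable of range $r$, and let $z=(x,t)$ with $t$ larger than a constant depending on $f$.
\begin{enumerate}
\item[(i)] The observable $f_z$ has an explicit tMPA that explores $O(t^2)$ dimensions. Its bulk matrices do not depend on $z$ and are two-site periodic.
\item[(ii)] There is an integer $\rho(f)$, the rank of the matrix $\Phi$ in \eqref{Phi}, such that for all $x$ and $n$
\begin{equation}\label{main}
D_n(f_z)=\rho(f)\,\kappa\Big(\frac{x-n}{t}\Big)\,t^2+O(t).
\end{equation}
\item[(iii)] We have $1\le\rho(f)\le2^{\lfloor(r-1)/2\rfloor}$, and $\rho=1$ for every cylinder. For $k\ge2$, every integer from $1$ to $2^{k-2}$ is attained by an observable of range $2k+1$.
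\end{enumerate}
\end{thm}

\begin{rem}
The formula has a simple origin. Seen from the cut, the left half of the chain supplies the future of the path $\alpha$, and the right half supplies that of $\beta$. The observable $f_z$ inspects the place where $\alpha$ meets the reflected path $z-\beta$. The possible meeting points fill a polygon containing about $\kappa t^2/3$ lattice sites. Each of them contributes $\rho$ dimensions for the letters that $f$ inspects, times three for the ways of joining the two halves at the cut. Most of the proof consists in showing that these contributions are linearly independent, up to boundary effects.
\end{rem}

\noindent\emph{Proof.} For words $u,v$ introduce the formal series
\begin{equation}
A_u=\sum_i\ind[a_i\cdots a_{i+|u|-1}=u]\,Z^{\alpha_i},\qquad
B_v=\sum_j\ind[b_j\cdots b_{j+|v|-1}=v]\,Z^{\beta_j}.
\end{equation}
Their products are well defined because $\Theta$ is injective. By Lemma~\ref{lem:cyl} and linearity,
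\begin{equation}\label{F}
F:=\sum_{z\in\Lambda}f_z\,Z^z=\sum_{u,v}\Psi_{uv}\,A_uB_v ,
\end{equation}
where $\Psi$ is a finite matrix of Laurent polynomials in $U,V$. For the projector on an empty site we can simply take $F=A_\emptyset B_\emptyset$. Let $\ell\ge1$ bound the lengths of the words in \eqref{F}.

\subsection*{The explicit ansatz}

The line $j\mapsto\Theta(i,j)$ crosses $t=1/2$ at a single R-bond $p$, where $i=i_p$. The line $i\mapsto\Theta(i,j)$ does so at a single L-bond $q$, where $j=j_q$. The vertex $\Theta(i,j)$ has positive time exactly when $p<q$. By \eqref{labels}, for any bonds $p\le q$,
\begin{equation}\label{prod}
Z^{\Theta(i_p,j_q)}=Z^{P_p}\,g_p\,g_{p+1}\cdots g_{q-1},
\end{equation}
where $g_n=1$ on an R-bond and $g_n=UW^{b_{j_n}}$ on an L-bond. The letter $b_{j_n}$ is read from the next tile. With $\oplus$ denoting addition modulo 2, table \eqref{table} gives
\begin{equation}\label{local}
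\begin{array}{c|ccc}
&g_n&\varepsilon_n&\eta_n\\ \hline
n\text{ even}&(UW^{s_{n+2}})^{s_ns_{n+1}}&(1-s_ns_{n+1})\,UW^{s_{n+1}}&s_ns_{n+1}\\
n\text{ odd}&(UW^{s_{n+1}\oplus s_{n+2}})^{1-s_ns_{n+1}}&s_ns_{n+1}\,XW&1-s_ns_{n+1}
\end{array}
\end{equation}
Here $\varepsilon_n=\ind[n\text{ is R}]\,X^{-n}Z^{P_n}$ and $\eta_n=\ind[n\text{ is L}]$. Let $\varepsilon_n^u$ be $\varepsilon_n$ times the indicator that $u$ starts at $a_{i_n}$. Let $\eta_n^v$ be $\eta_n$ times the indicator that $v$ starts at $b_{j_n}$. By (P) these are local functions. Summing \eqref{prod} over $p<q$, we find for $t\ge1$, $m\le x-t$ and $m'\ge x+t$
\begin{equation}\label{tMPA}
[Z^z]\,A_uB_v=[Z^z]\,X^m\,\big(M_mM_{m+1}\cdots M_{m'}\big)_{13},\qquad
M_n=\begin{pmatrix}X&\varepsilon_n^u&0\\0&g_n&\eta_n^v\\0&0&1\end{pmatrix}.
\end{equation}
The limits $m,m'$ suffice because every edge has height at least one.

Now regard $X$ and $T$ as shifts on $\ell^2(\ZZ^2)$, so that the coefficient in \eqref{tMPA} is a matrix element between two basis vectors. Add a register that stores the last $O(r)$ values of $s$. Then $M_n$ can be applied, with a fixed delay, by a matrix that depends on a single site and its parity. There are $O(t)$ factors of bounded degree, so $O(t^2)$ basis vectors are visited. A direct sum over the terms of \eqref{F} proves (i).

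\subsection*{The integer $\rho$}

The series $A_u$ are not independent. Appending or prepending a letter gives
\begin{equation}\label{rel}
A_w=A_{w0}+A_{w1},\qquad A_w=VA_{0w}+VWA_{1w},
\end{equation}
and in particular $(1-V)A_\emptyset=V(W-1)A_1$. Call a word \emph{reduced} if it begins and ends with $1$. There are $2^{k-1}$ reduced words of length at most $k$. The first relation eliminates a final $0$ and the second an initial $0$. Induction on the length therefore yields
\begin{equation}\label{Gamma}
(1-V)A_u=\sum_{u'}\Gamma_{uu'}A_{u'},\qquad (1-U)B_v=\sum_{v'}\Gamma'_{vv'}B_{v'} .
\end{equation}
The sums run over reduced words no longer than $\max(|u|,1)$ and $\max(|v|,1)$, respectively. The coefficients are Laurent polynomials, with $\Gamma_{uu'}=(1-V)\delta_{uu'}$ for reduced $u$, and $\Gamma'$ is $\Gamma$ with $U\leftrightarrow V$. Consequently
\begin{equation}\label{Phi}
(1-U)(1-V)F=\sum_{u,v\ \mathrm{reduced}}\Phi_{uv}A_uB_v,\qquad \Phi=\Gamma^{\mathsf T}\Psi\,\Gamma' .
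\end{equation}
We define $\rho(f)$ as the rank of $\Phi$ over the field of rational functions. Equation \eqref{main} will show that it does not depend on the choice of $\Psi$. For an empty site, $\Phi$ is the single entry $W(W-1)^2$.

\subsection*{Splitting at the cut}

The reflection $x\to-x$ exchanges even and odd bonds, swaps $U$ and $V$, and transposes $\Phi$. Together with even translations, it lets us assume $n=0$. We write $\simeq$ for equality up to a function of bounded rank across this bond.

Split the sum over $(i,j)$ in \eqref{F} according to whether $i\ge i_{-1}$ and whether $j\ge j_1$. If both inequalities fail, the vertex has time bounded above and does not contribute for large $t$. If only the first fails, (P) shows that the terms depend on the right half and on boundedly many sites of the left half. Their sum has bounded rank. The same holds, mirrored, if only the second fails. What remains is
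\begin{equation}
f_z\simeq[Z^z]\ Z^{\Theta(i_{-1},j_1)}\sum_{u,v}\Psi_{uv}A^+_uB^+_v .
\end{equation}
Here $A_u^+$ is the part $i\ge i_{-1}$ of $Z^{-\alpha_{i_{-1}}}A_u$, and $B_v^+$ is the part $j\ge j_1$ of $Z^{-\beta_{j_1}}B_v$. Both are power series in $U,V$. By (P), $A_u^+$ depends only on the left half and $B_v^+$ only on the right half.

By \eqref{prod}, the prefactor is $G_{\lambda\mu}=Z^{P_{-1}}g_{-1}g_0$, a function of $\lambda=s_{-1}s_0$ and $\mu=s_1s_2$. Ordering $\lambda=00,10,01,11$ and $\mu=00,01,10,11$, we get from \eqref{table} and \eqref{local}
\begin{equation}
G=W\begin{pmatrix}1&1&W&W\\W&W&W^2&W^2\\W&W&U&UW\\1&1&U&UW\end{pmatrix}.
\end{equation}
The first two columns coincide. Deleting the second row and column of the displayed matrix leaves the determinant $-UW(W-1)^2\neq0$. Hence $G$ has rank three.

The series $A_u^+$ satisfy \eqref{rel}, except that the second relation acquires the term $\ind[w\text{ starts at }a_{i_{-1}}]$. So \eqref{Gamma} holds for them up to Laurent polynomials that depend only on the first $\ell$ letters. These corrections again contribute bounded rank, and likewise for $B^+_v$. With $\hat A_u=A_u^+/(1-V)$ and $\hat B_v=B_v^+/(1-U)$, expanded as power series,
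\begin{equation}\label{split}
f_z\simeq[Z^z]\ G_{\lambda\mu}\sum_{u,v\ \mathrm{reduced}}\Phi_{uv}\hat A_u\hat B_v .
\end{equation}
The series $\hat A_u$ and $\hat B_v$ are supported in the cones
\begin{equation}
\mathcal C_a=\{k(-1,1)+l(-1,3)\},\qquad \mathcal C_b=\{k'(1,1)+l'(1,3)\},
\end{equation}
with non-negative integer coefficients. Each pair of generators is a basis of $\Lambda$. Thus \eqref{split} is a matrix product $\mathcal L K\mathcal R^{\mathsf T}$, with
\begin{equation}\label{K}
K_{(\lambda,u,y),(\mu,v,y')}=[Z^{z-y-y'}]\,G_{\lambda\mu}\Phi_{uv},\qquad y\in\mathcal C_a,\quad y'\in\mathcal C_b .
\end{equation}
The columns of $\mathcal L$ are the functions $\ind[s_{-1}s_0=\lambda]\,[Z^y]\hat A_u$ of the left half, and those of $\mathcal R$ are their analogues on the right. An entry of $K$ vanishes unless $y+y'=z+O(1)$. We can therefore restrict to $k,l,k',l'\le N$, with $N=O(t)$.

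\subsection*{Independence of the half-chain functions}

We claim that $\mathcal L$ and $\mathcal R$ have kernels of dimension $O(t)$. By symmetry it is enough to treat $\mathcal L$. Different values of $\lambda$ give functions with disjoint supports, so we fix $\lambda$. Every sequence $(a_i)_{i\ge i_{-1}}$ then occurs. Indeed, by Lemma~\ref{lem:sol} these letters can be changed freely without moving the crossing edge of bond $-1$.

On the range $k,l\le N$, the coefficients of $\hat A_u$ and $A_u^+$ are related by an invertible triangular transformation. The coefficient of $A_u^+$ at $(k,l)$ is the indicator that the sequence contains $u$ preceded by exactly $k$ zeros and $l$ ones. Discard the $O(t)$ indicators with $k<\ell$. Order the others by the position $k+l+|u|$ of the last letter, and then by $|u|$. Test the indicator $(u,k,l)$ on the sequence
\[
1^l\,0^k\,u\,000\cdots ,
\]
where it equals one. No occurrence of a reduced word in this sequence ends later than $u$. One that ends at the same place and has length at most $\ell\le k$ is a suffix of $u$. So every other indicator that is non-zero here comes earlier in the order. The evaluation matrix is triangular with unit diagonal, which proves the claim. It follows that
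\begin{equation}
D_0(f_z)=\rank K+O(t).
\end{equation}

\subsection*{The rank of $K$}

Let $\Omega=\mathcal C_a\cap(z-\mathcal C_b)$. A non-zero row of $K$ with $y\notin\Omega$ has $y$ within bounded distance of one of the two sides of $z-\mathcal C_b$. There are $O(t)$ such rows, and similarly $O(t)$ non-zero columns with $z-y'\notin\Omega$. Removing them leaves the block Toeplitz matrix on $\Omega$ with symbol $G\otimes\Phi$. This symbol has rank $3\rho(f)$, and appendix~\ref{app:T} gives
\begin{equation}
\rank K=3\rho(f)\,|\Omega|+O(t).
\end{equation}
Points of $\Omega$ are the solutions of $(t-x)/2=k+2l+l'$ and $(t+x)/2=k'+l+2l'$. Hence $|\Omega|$ is the number of integer points in the polygon
\[
l,l'\ge0,\qquad 2l+l'\le\tfrac12(t-x),\qquad l+2l'\le\tfrac12(t+x).
\]
For $|x|\le t/3$ this is a quadrilateral of area $(t^2-3x^2)/24$. For $t/3\le|x|\le t$ it is a triangle of area $(t-|x|)^2/16$, and otherwise it is empty. Its perimeter is $O(t)$, so $3|\Omega|=\kappa(x/t)t^2+O(t)$. This proves (ii).

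\subsection*{The values of $\rho$}

We first show that a local observable $h$ with $h_{z+(-1,1)}=h_z$ for all $z$ is constant. On a given trajectory, $h$ is determined by one vertex and finitely many letters. Keep these and set all other letters to zero, except for $N$ ones added to $a$ at larger indices. The coordinate $x+t$ of $\Theta(i,j)$ grows by $2a_i$ when $i$ is raised, and by $2+2b_j$ when $j$ is raised. For large $k$, the point $(-k,k)$ thus lies in a tile whose first label is far beyond all ones of $a$, and whose second label is $-N+O(1)$. If $N$ is large, all nearby tiles have type $(0,0)$. Hence $h=h_{(-k,k)}$ takes its value on the empty configuration. By reflection, invariance under $(1,1)$ also forces constancy.

Suppose now that $\Phi=0$. By \eqref{Phi}, $h=f-f_{(-1,-1)}$ is invariant under $(-1,1)$. It is then constant, and it vanishes on the empty configuration. So $f$ is invariant under $(1,1)$, and therefore constant. This proves $\rho(f)\ge1$.

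For a cylinder of range $r\ge3$, $\Psi$ has one entry, so $\rho=1$. An observable of range at most three expands in cylinders with $|u|=|v|=1$, so again $\rho=1$. For general $r\ge3$ put $k=\lfloor(r-1)/2\rfloor$. Each cylinder has $|u|\le k$ or $|v|\le k$. The former contribute to at most $2^{k-1}$ rows of $\Phi$ and the latter to at most $2^{k-1}$ columns, so $\rho\le2^k$.

Finally, consider $[0w_10w_2\cdots0w_k0]$ with the displayed zeros on even sites. By \eqref{table}, its words are $v=w_1\cdots w_k$ and $u=w_k\cdots w_1$. Sum these cylinders over $N\le2^{k-2}$ distinct reduced words of length $k$. Then $\Phi$ has $N$ non-zero entries, in distinct rows and columns, and $\rho=N$. This completes the proof of (iii). \qed

\section{Schmidt rank of quantum operators}\label{sec:quantum}

Rule 54 permutes the basis states $|s\rangle$ of a chain of qubits. For an operator $O$ on finitely many sites, the Heisenberg evolved and translated operator is given by
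\[
\langle s'|O_z|s\rangle=\langle s'(z+\cdot)|O|s(z+\cdot)\rangle .
\]
Its operator Schmidt rank $D_n(O_z)$ is the rank of this kernel, with rows $(s_m,s'_m)_{m\le n}$ and columns $(s_m,s'_m)_{m>n}$. By locality we may assume that all configurations have finitely many ones.

\begin{thm}\label{thm:quantum}
If a local operator $O$ is not a multiple of the identity, there are constants $c,C>0$ such that, for all $z=(x,t)$ with $t\ge1$ and all $n$,
\begin{equation}
c\,\kappa\Big(\frac{x-n}{t}\Big)\,t^2-Ct\ \le\ D_n(O_z)\ \le\ Ct^2 .
\end{equation}
\end{thm}

In particular, the zeroth R\'enyi operator entanglement equals $2\log t+O(1)$ on every ray strictly inside the light cone, whatever the range of $O$.

\begin{proof}
As before take $n=0$. Enlarge the support of $O$ by two sites on each side. Then $O$ is a combination of matrix units $|\sigma'\rangle\langle\sigma|$ in which $\sigma$ and $\sigma'$ have the same end pairs. Let $(y,u,v)$ and $(y',u',v')$ be their data from Lemma~\ref{lem:cyl}.

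\emph{Upper bound.} It suffices to treat one matrix unit and $|x|\le t+O(1)$. By Lemma~\ref{lem:cyl} and the comment after it, the kernel equals one exactly when there are labels $(i,j)$ and $(i',j')$, necessarily unique, such that
\begin{enumerate}
\item[(a)] $\Theta(i,j)=z-y$ and $\Theta'(i',j')=z-y'$;
\item[(b)] the words $u,v,u',v'$ start at $a_i,b_j,a'_{i'},b'_{j'}$, respectively;
\item[(c)] $a$ and $a'$ agree before these words and after them, and so do $b$ and $b'$.
\end{enumerate}
These conditions are sufficient because they determine $s'$ from $s$.

Choose the labels so that $P_0=\Theta(0,0)$ and $P_0'=\Theta'(0,0)$. By (a) and (c), the differences $\Theta(i+k,j+l)-\Theta'(i'+k,j'+l)$ are bounded uniformly in $k,l$. Moreover, the distance from $\Theta(k,l)$ to $\Theta(0,0)$ is at least $|k|+|l|$, and likewise for $\Theta'$. It follows that $i,j=O(t)$. Taking $(k,l)=(-i,-j)$ also shows that $i'-i$ and $j'-j$ are bounded.

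To each pair $(s,s')$ with non-zero kernel attach a \emph{record}. It consists of the bits $s_0,s_1,s'_0,s'_1$, the letters of all four sequences with index at most a large constant in modulus, and the vectors
\[
\alpha_i-\alpha_0,\qquad \alpha'_{i'}-\alpha'_0,\qquad \beta_j-\beta_0,\qquad \beta'_{j'}-\beta'_0 .
\]
These vectors fix $i,i',j,j'$. The first takes $O(t^2)$ values, the second differs from it by a bounded amount, and the last two are then fixed by (a). So there are $O(t^2)$ records.

Fix a record. By (P), the letters of a sequence with non-negative index are read from one half of the chain, and those with negative index from the other. Each recorded vector involves indices of one sign only. Each equality in (c) compares letters whose indices differ by a bounded amount, so either they are read from the same half or both are in the record. The indicator of having this record is therefore a function of the left half times a function of the right half. Summing over records gives $D_0(O_z)=O(t^2)$.

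\emph{Lower bound.} For diagonal $O$ we apply Theorem~\ref{thm:main}. Otherwise choose $\sigma\ne\sigma'$ with $\langle\sigma'|O|\sigma\rangle\ne0$, and let $N$ exceed the length of the enlarged support. Let $Q_1$ count the occurrences of $1^N0u'01^N$ in $a$, and $Q_2$ those of $1^N0v'01^N$ in $b$. Both are invariant under space-time translations, and by (P) both are sums of local densities.

Put $\Delta=(Q_1(s')-Q_1(s),\,Q_2(s')-Q_2(s))$. On pairs that differ only in the support of $O$, it takes finitely many values. Let $s^*$ be a trajectory that contains $\sigma$ and whose sequences are $1^N0u01^N$ and $1^N0v01^N$, padded with zeros. Replace $\sigma$ in $s^*$ by any string $\sigma''$ with the same end pairs. The new values of $(Q_1,Q_2)$ are $(1,1)$ exactly when the words of $\sigma''$ are $u',v'$, that is, when $\sigma''=\sigma'$. The corresponding value $\Delta^*$ is thus produced by no other replacement, and in particular $\Delta^*\ne0$.

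Choose a polynomial $\psi$ that equals one at $\Delta^*$ and vanishes at the other values of $\Delta$. Define the local observable
\[
h(s)=\sum_{s'}\langle s'|O|s\rangle\,\psi(\Delta).
\]
Then $h(s^*)=\langle\sigma'|O|\sigma\rangle\neq0$. On the empty configuration every replacement has $\Delta=0$, so $h=0$ there. Hence $h$ is not constant.

By invariance of $Q_1$ and $Q_2$, we have $h_z(s)=\sum_{s'}\langle s'|O_z|s\rangle\psi(\Delta)$. A sum of local densities has bounded rank across the cut, and so does $\psi(\Delta)$. Rank is submultiplicative under entrywise products, and summing over $s'$ cannot increase it. Therefore $D_0(h_z)\le C'D_0(O_z)$ for a constant $C'$, and Theorem~\ref{thm:main} finishes the proof.
\end{proof}

\section{Dynamic structure factor}\label{sec:DSF}

The Gibbs states of the model have weights $\xi^{N_+}\omega^{N_-}$ with $\xi,\omega>0$ \cite{review}. We parametrize them by the fillings $\vt_\pm\in(0,1)$ of the thermodynamic Bethe ansatz \cite{FGV,KB},
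\begin{equation}\label{fill}
\xi=\frac{\vt_+(1-\vt_-)}{(1-\vt_+)^2},\qquad \omega=\frac{\vt_-(1-\vt_+)}{(1-\vt_-)^2},\qquad \gamma=\frac1{1+\vt_++\vt_-}.
\end{equation}
The maximum entropy state has $\vt_\pm=1/2$. The following description is proved in appendix~\ref{app:G}.

\begin{lem}\label{lem:gibbs}
The Gibbs state is invariant under $\Lambda$, and a site is empty with probability $\gamma$. Conditioned on $s(0,0)=0$, and with $\Theta(0,0)=(0,0)$, all letters are independent, with $\Pr[a_i=1]=\vt_+$ and $\Pr[b_j=1]=\vt_-$.
\end{lem}

The structure factor is $C(x,t)=\langle s(0,0)s(x,t)\rangle-\langle s(0,0)\rangle^2$. Introduce the generating functions of the step heights,
\[
\varphi_\pm=T\,(1-\vt_\pm+\vt_\pm T^2),\qquad \bar\varphi_+(T)=\varphi_+(1/T).
\]

\begin{thm}\label{thm:DSF}
In every Gibbs state, for $(x,t)\in\Lambda$ with $x,t\ge0$,
\begin{equation}\label{DSF}
C(x,t)=\gamma\,[T^t]H_x-\gamma^2,\qquad
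H_x=\frac{\varphi_-^{\,x}}{1-\varphi_+\varphi_-}+\sum_{m=1}^{x}\bar\varphi_+^{\,m}\,\varphi_-^{\,x-m},
\end{equation}
where $H_x$ is expanded around $T=0$. For $x\le0$, replace $x$ by $|x|$ and exchange $\vt_+$ with $\vt_-$.
\end{thm}

\begin{proof}
The covariance is unchanged by $s\to1-s$. By Lemmas~\ref{lem:sol} and~\ref{lem:gibbs},
\[
C(x,t)+\gamma^2=\gamma\sum_i\Pr[\Theta(i,i+x)=(x,t)] .
\]
The time coordinate of $\Theta(i,i+x)$ is a sum of independent terms. Its generating function is $\varphi_+^i\varphi_-^{i+x}$ for $i\ge0$, and $\bar\varphi_+^m\varphi_-^{x-m}$ for $i=-m$ with $1\le m\le x$. For $i<-x$ the time is negative. Summing over $i$ gives \eqref{DSF}, and the case $x\le0$ follows by reflection.
\end{proof}

For example, at $\vt_\pm=1/2$ we get $C(4,8)=\frac12\big(\frac{121}{256}+\frac1{16}\big)-\frac14=\frac9{512}$, which is the value tabulated in \cite{KMPV}. The two regimes found there persist at all fillings.

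\subsection{Inner regime}

The finite sum in $H_x$ has degree at most $3x-4$, so it drops out for $0\le x<(t+4)/3$. Write
\begin{equation}\label{d1}
1-\varphi_+\varphi_-=(1-W)\,d_1(W),\qquad d_1=1+(\vt_++\vt_--\vt_+\vt_-)W+\vt_+\vt_-W^2 .
\end{equation}
In this range the coefficient in \eqref{DSF} is a sum of residues. The pole at $W=1$ cancels $\gamma^2$, leaving
\begin{equation}
C(x,t)=\gamma\sum_{w:\,d_1(w)=0}\operatorname*{Res}_{W=w}\ \frac{(1-\vt_-+\vt_-W)^x}{W^{(t-x)/2+1}\,(W-1)\,d_1(W)} .
\end{equation}
When $\vt_+=\vt_-$ we have $\varphi_-^2=1$ at the roots of $d_1$, and the result depends on $x$ only through its parity. This is the homogeneous regime of \cite{KMPV}.

\subsection{Diffusive regime}

Appendix~\ref{app:A} shows that, uniformly for $|x|\le t$,
\begin{equation}\label{peaks}
C(x,t)=\sum_\pm\frac{2\gamma^3\vt_\pm(1-\vt_\pm)|v_\pm|}{\sqrt{2\pi\sigma_\pm^2t}}\,
\exp\Big(-\frac{(x-v_\pm t)^2}{2\sigma_\pm^2t}\Big)+O\Big(\frac1t\Big),
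\end{equation}
where
\begin{equation}
v_\pm=\frac{\pm1}{1+2\vt_\mp},\qquad \sigma_\pm^2=\frac{4\vt_\mp(1-\vt_\mp)}{(1+2\vt_\mp)^3}.
\end{equation}
The velocity and width of each peak are set by the filling of the opposite species, as in the kinetic theory of \cite{GHKV}. At $\vt_\pm=1/2$ we recover the profile $(16\sqrt{\pi t})^{-1}\exp[-4(|x|-t/2)^2/t]$ of \cite{KMPV}.

\section{Conclusions and discussion}

We have found the minimal dimension of the tMPA for all local observables of rule 54, to leading order in time. The quadratic growth of the constructions in \cite{KMPV,ADM} cannot be improved for any non-trivial observable or operator. For classical observables, the range enters the leading term only through the integer $\rho$. The same solution of the dynamics reduces the structure factor of any two-parameter Gibbs state to a renewal sum.

Several questions remain open.
\begin{enumerate}
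\item For non-diagonal operators we have determined the order of growth but not its coefficient. It is natural to ask whether the profile is again a multiple of $\kappa$.
\item Our lower bounds concern exact representations. Much of the polygon $\Omega$ is reached only by rare configurations, so they do not determine the cost of an approximation in a given state.
\item The proof uses little beyond the decomposition into two paths and its local relation to configurations. It would be interesting to classify the reversible automata that have such a decomposition.
\end{enumerate}

\appendix

\section{The rank of a block Toeplitz matrix}\label{app:T}

The argument below is standard for modules over amenable groups (compare \cite{Elek}). Let $S$ be a fixed matrix of Laurent polynomials in $U,V$, of rank $k$ over the rational functions. Let $\Omega$ be the set of lattice points in a convex polygon of diameter $O(t)$. Denote by $\mathcal T(S)$ the matrix with blocks $[Z^{y'-y}]S$, where $y,y'\in\Omega$. We show that $\rank\mathcal T(S)=k|\Omega|+O(t)$.

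We use two facts. First, $\mathcal T(S)\mathcal T(S')-\mathcal T(SS')$ has rank $O(t)$, since its rows vanish unless $y$ is within bounded distance of the boundary. Second, $\rank\mathcal T(d)=|\Omega|-O(t)$ for a scalar polynomial $d\ne0$. Indeed, if $y_0$ is the lexicographically largest exponent of $d$, the rows with $y+y_0\in\Omega$ have their last non-zero entries in distinct columns.

Linear algebra over the rational functions, followed by clearing denominators, gives polynomial matrices and non-zero scalar polynomials with
\[
S_1SS_2=d\,I_k,\qquad d'S=S_3S_4,
\]
where $S_3$ has $k$ columns. By the two facts, the first identity implies $\rank\mathcal T(S)\ge k|\Omega|-O(t)$, and the second implies $\rank\mathcal T(S)\le k|\Omega|+O(t)$.

\section{The Gibbs state seen from an empty site}\label{app:G}

We prove Lemma~\ref{lem:gibbs} by constructing a state with the stated properties and identifying it. The construction is the usual inversion of a Palm measure. Let $\mathbb E$ refer to independent letters with $\Theta(0,0)=(0,0)$. The sets
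\[
\tau_{ij}=\{\Theta(i,j)+(0,2k):\ 0\le k\le a_i+b_j\}
\]
partition $\Lambda$, and $\mathbb E|\tau_{00}|=1/\gamma$. Define a state by $\langle f\rangle=\gamma\,\mathbb E\sum_{w\in\tau_{00}}f_w$. For a local function $h$ and $y\in\Lambda$,
\begin{align*}
\big\langle(1-s(y))\,h_y\big\rangle
&=\gamma\sum_{i,j}\mathbb E\Big[\ind[\Theta(i,j)-y\in\tau_{00}]\,h_{\Theta(i,j)}\Big]\\
&=\gamma\sum_{i,j}\mathbb E\Big[\ind[-y\in\tau_{-i,-j}]\,h\Big]=\gamma\,\mathbb E h .
\end{align*}
The second step moves the origin to $\Theta(i,j)$, which preserves the law of the letters. This gives the density of empty sites and the conditional law. By Lemma~\ref{lem:cyl} it also gives
\begin{equation}\label{cylprob}
\langle[\sigma]_z\rangle=\gamma\,\vt_+^{\,k}(1-\vt_+)^{|u|-k}\,\vt_-^{\,l}(1-\vt_-)^{|v|-l},
\end{equation}
where $k$ and $l$ count the ones in $u$ and $v$. The result does not depend on $z$, so the state is invariant.

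Next, the ones of $a$ are the right movers. If $a_i=1$, the times of the vertices $\Theta(i,j)$, $j\in\ZZ$, either include $-1$ or jump over it. In the first case we find a pair $11$ on an even bond, by \eqref{table}. In the second we find a tile of type $(1,1)$ with bottom at time $-2$ or $-3$, which is a triple $010$. Every such pair or triple arises once in this way. By reflection, the ones of $b$ are the left movers.

Now change $\sigma$ while keeping its end pairs. Then $\delta k=\delta N_+$ and $\delta l=\delta N_-$. The vector
\[
\Theta(i,j+|v|)-\Theta(i+|u|,j)=(|u|+|v|,\ |v|+2l-|u|-2k)
\]
is unchanged, so $\delta|u|=-\delta|v|=\delta l-\delta k$. By \eqref{fill}, the probability \eqref{cylprob} is multiplied by $\xi^{\delta N_+}\omega^{\delta N_-}$. Our state is therefore a Gibbs measure for these weights. A finite-range interaction in one dimension has only one Gibbs measure \cite{Georgii}.

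Finally, \eqref{fill} covers each pair $\xi,\omega>0$ exactly once. Put $p=1-\vt_+$ and $q=1-\vt_-$. The first equation reads $q=\xi p^2/(1-p)$, and the second becomes $\omega\xi^2p^3/[(1-p)^2(1-q)]=1$. Its left side increases from $0$ to $\infty$ as $q$ goes from $0$ to $1$.

\section{Asymptotics of the structure factor}\label{app:A}

By reflection it suffices to prove \eqref{peaks} for $0\le x\le t$. Let $d_2=\vt_++W+\vt_-W^2$, so that $d_1(1)=d_2(1)=1/\gamma$ and
\[
\varphi_--\bar\varphi_+=T^{-3}(W-1)\,d_2,\qquad 1-\varphi_+\bar\varphi_+=-\vt_+(1-\vt_+)\frac{(W-1)^2}{W} .
\]
Summing the geometric progression in \eqref{DSF} and using \eqref{d1}, we obtain
\begin{equation}\label{H}
H_x=\vt_+(1-\vt_+)\,\frac{T\varphi_-^{\,x+1}}{d_1d_2}-\frac{\bar\varphi_+^{\,x+1}}{\varphi_--\bar\varphi_+}.
\end{equation}
The polynomial $d_1$ has no zeros with $|W|\le1$, because $|\varphi_+\varphi_-|<1$ there unless $W=1$. Choose $\theta_0>0$ such that $d_2\neq0$ on the arc $|W|=1$, $|\arg W|\le\theta_0$. Then choose $R>1$ so close to $1$ that $d_1d_2\ne0$ for $1<|W|\le R$, and that for some $c>0$
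\begin{equation}\label{small}
|1-\vt_-+\vt_-W|\le1-c\qquad\text{for }1\le|W|\le R,\quad |\arg W|\ge\theta_0 .
\end{equation}

The product $T^{-t}H_x$ is a function of $W$. Write $[T^t]H_x$ as a Cauchy integral and move the contour out to $|W|=R$. The pole at $W=1$ cancels $\gamma^2$ in \eqref{DSF}. On the new contour $|\bar\varphi_+|<1$, so the second term of \eqref{H} contributes $O(R^{-t/2})$. With $k=(t-x)/2-1$,
\begin{equation}
C(x,t)=\gamma\,\vt_+(1-\vt_+)\oint_{|W|=R}\frac{(1-\vt_-+\vt_-W)^{x+1}}{W^k\,d_1d_2}\,\frac{dW}{2\pi iW}+O(R^{-t/2}).
\end{equation}
For $x\le t/4$ the integrand is $O(R^{-t/8})$. Both Gaussians in \eqref{peaks} are then exponentially small too, since $|v_\pm|>1/3$.

For $x\ge t/4$, push the part $|\arg W|\le\theta_0$ of the contour back to the unit circle. By \eqref{small}, the rest of the contour contributes an exponentially small amount. On the arc $W=e^{i\theta}$ we have $1/(d_1d_2)=\gamma^2+O(\theta)$, and the numerator is $O(e^{-c'x\theta^2})$ for some $c'>0$. Replacing $1/(d_1d_2)$ by $\gamma^2$ thus costs $O(1/t)$. Completing the arc to the unit circle, we arrive at
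\begin{equation}
C(x,t)=\gamma^3\vt_+(1-\vt_+)\binom{x+1}{k}\vt_-^{\,k}(1-\vt_-)^{x+1-k}+O(1/t).
\end{equation}
The local limit theorem approximates this binomial probability by the normal density of mean $x\vt_-$ and variance $x\vt_-(1-\vt_-)$, with a uniform error $O(1/x)$ \cite{Petrov}. Here
\[
k-x\vt_-=-\frac{x-v_+t}{2v_+}-1 .
\]
Dropping the last term, and replacing $x$ by $v_+t$ in the variance, each change the density by $O(1/t)$. The result is the right-moving peak of \eqref{peaks}. The left-moving peak is exponentially small for $x\ge0$.

\end{document}
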